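# Long-Time Distribution of the Spin Autocorrelation in the Griffiths–McCoy Phase of the Random Transverse-Field Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the long-time distribution of the imaginary-time autocorrelation $S(\tau)$ of a bulk spin in the paramagnetic Griffiths–McCoy phase of the random transverse-field Ising chain. The disorder need not be strong, and the system need not be near criticality. One formula, with no adjustable constant, covers the range from typical sites to the rare sites where $S$ is of order unity. For typical sites it proves that $-\ln S/\tau^{1/(1+z)}$ has the Weibull distribution proposed by Young, and it fixes the scale factor. For rare sites it gives a second distribution, determined by the local magnetization of an auxiliary ferromagnetic chain. Every positive moment of $S$ decays as $\tau^{-1/z}\ln\tau$, and we find the amplitude. We also obtain the amplitudes of the density of states and the specific heat.

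## I. INTRODUCTION

A disordered quantum magnet can be gapless well inside its paramagnetic phase. The reason, which goes back to Griffiths [1] and McCoy [2], is that a large sample contains locally ordered regions whose moments tunnel very slowly. The resulting singularities are described by a dynamical exponent $z$ which varies through the phase. They are best understood for the random transverse-field Ising chain, largely through the renormalization group of D. S. Fisher [3].

Young [4] computed the on-site correlation function $S(\tau)$ of this chain numerically. He found a power law, $\tau^{-1/z}$, for the average and a stretched exponential, $\exp(-c\tau^{1/\mu})$, for the typical value. A variable range hopping argument of M. P. A. Fisher gave $\mu=1+z$, and Young developed it into a scaling function with a free scale factor. The data agreed only in part, and he left open whether the phenomenological picture is adequate.

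Later work showed that $1/z$ is the positive root of $[(J/h)^{1/z}]_{\rm av}=1$ [5] and applied the hopping argument to other chains [6]. The finite-size gap was described by extreme value statistics [7]. Motrunich, Damle and Huse [8] predicted, from the renormalization group near criticality, that the average has an extra factor $\ln\tau$. These treatments of $S(\tau)$ are not rigorous, and they do not determine its amplitudes at a general point of the phase.

Rigorous results are fewer. They include bounds on correlations at weak coupling [9] and bounds on the gap [10]. For the integrated density of states, De Moor, Sadel and Schulz-Baldes [11] proved that $\ln N(\epsilon)/\ln\epsilon\to1/z$. Its prefactor is known in solvable cases such as the continuum limit [12]. Spectral results do not determine $S(\tau)$, because a bulk spin is nonlocal in the fermions.

Here we prove an asymptotic formula, Eq. (30), for the distribution of $S(\tau)$, including the tail which controls the average. It establishes the conjectured forms of Refs. [4,8] in the paramagnetic phase. To our knowledge the formula itself is new even at a heuristic level, as are the amplitudes of the typical value and of the moments. Our picture of the rare regions is related to the valleys of a random walk in a random environment. In that problem Enriquez, Sabot and Zindy [13] found a constant with the same structure as our Eq. (8).

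## II. THE MODEL

The Hamiltonian is

$$
{\cal H}=-\sum_i J_i\sigma^z_i\sigma^z_{i+1}-\sum_i h_i\sigma^x_i ,\tag{1}
$$

with independent positive couplings drawn from distributions $\pi(J)$ and $\rho(h)$. For a finite interval $I$ with free ends, let

$$
S_I(\tau)=\langle\sigma^z_0(\tau)\sigma^z_0(0)\rangle_I\tag{2}
$$

be the ground state correlation function in imaginary time, and let $\Delta_I$ be the gap. For $I=[-r,r]$ we write $S_r$ and $\Delta_r$. We study $S=\lim_{r\to\infty}S_r$, which exists by monotonicity (Sec. III).

We assume that there is a $\kappa\equiv1/z>0$ with

$$
[(J/h)^\kappa]_{\rm av}=1 .\tag{3}
$$

We also assume that $[(J/h)^s]_{\rm av}$ is finite on an open interval containing $[0,\kappa]$, and that $\ln(J/h)$ is not confined to a lattice. By convexity, the constants

$$
\gamma=[\ln(h/J)]_{\rm av},\qquad \tilde\gamma=[(J/h)^\kappa\ln(J/h)]_{\rm av}\tag{4}
$$

are positive. The rectangular distributions of Ref. [4], $0<J<1$ and $0<h<h_{\max}$, satisfy our assumptions in the entire paramagnetic phase $h_{\max}>1$. For them $h_{\max}^{-\kappa}=1-\kappa^2$.

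The *tilted chain* has independent couplings with distributions

$$
\tilde\pi(J)\propto J^\kappa\pi(J),\qquad\tilde\rho(h)\propto h^{-\kappa}\rho(h).\tag{5}
$$

We denote its averages by $[\cdots]_{\rm tilt}$. It is ferromagnetic, since $[\ln(J/h)]_{\rm tilt}=\tilde\gamma$.

In the original chain, define

$$
W=1+\sum_{j\ge1}\prod_{i=1}^j(J_i/h_i)^2 .\tag{6}
$$

Under our assumptions the theorem of Kesten and Goldie [14] states that

$$
\lim_{x\to\infty}x^\kappa\,{\rm Prob}(\sqrt W>x)=K\equiv\frac{[W^{\kappa/2}-(W-1)^{\kappa/2}]_{\rm av}}{\kappa\tilde\gamma},\tag{7}
$$

with $0<K<\infty$. All our amplitudes contain the constant

$$
A=2^{-\kappa}\kappa\tilde\gamma\,[h^{-\kappa}]_{\rm av}K^2 .\tag{8}
$$

Below, $\sim$ means that the ratio tends to one, $x_+=\max(x,0)$, and $c,c'$ are positive constants which may change from line to line.

## III. THE METHOD

We combine free fermions with correlation inequalities to obtain three bounds, each valid sample by sample.

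On an interval $I$, let $D$ be the bidiagonal matrix with $D_{ii}=h_i$ and $D_{i,i+1}=-J_i$. The fermion energies $\epsilon_1\le\epsilon_2\le\cdots$ are twice its singular values [15]. Thus $D\phi_\mu=\frac12\epsilon_\mu\psi_\mu$ for two orthonormal bases $\phi_\mu$ and $\psi_\mu$. The inverse of $D$ is the restriction $G_I$ to $I$ of the upper triangular matrix

$$
G_{ij}=\frac{J_i\cdots J_{j-1}}{h_i\cdots h_j}\qquad(i\le j).\tag{9}
$$

Since $\sigma_0^z$ has zero expectation in the ground state,

$$
\Delta_I=2/\|G_I\|,\qquad S_I(\tau)\le e^{-\Delta_I\tau}.\tag{10}
$$

In particular, enlarging $I$ lowers the gap.

The Trotter formula represents Eq. (1) as a limit of classical ferromagnets. By the Griffiths inequalities [16], $\sigma^z$ correlations are therefore nonnegative, increasing in each $J_i$, and decreasing in each $h_i$.

*Lower bound.* Cut the chain down to $[0,r]$. The end spin is linear in the fermions, so $S_{[0,r]}(\tau)=\sum_\mu\phi_{\mu0}^2e^{-\epsilon_\mu\tau}$. By the Perron–Frobenius theorem, $\phi_1$ and $\psi_1$ can be chosen nonnegative. Then $h_i\phi_{1i}\ge J_i\phi_{1,i+1}$, and so $\phi_{1i}\le\phi_{10}G_{ii}/G_{0i}$. Normalization gives

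$$
S(\tau)\ge S_{[0,r]}(\tau)\ge\frac{\exp(-\tau\Delta_{[0,r]})}{\sum_{i=0}^r(G_{ii}/G_{0i})^2}.\tag{11}
$$

The mirror image of this bound holds for $[-r,0]$.

*Upper bound.* Let $1\le r<r'$ and $0<\eta\le1$. Suppose that $0\le\lambda\le\Delta_{r'}$ and $\lambda\le(1-\eta)\Delta_r$. We show in Appendix A that

$$
S_{r'}(\tau)-S_r(\tau)\le\left[\frac{2(U_+\Pi_++U_-\Pi_-)}{\eta\Delta_r}\right]^2e^{-\lambda\tau},\tag{12}
$$

where

$$
U_+=\frac{G_{0,r+1}}{G_{00}G_{r+1,r+1}},\qquad\Pi_+=\prod_\mu\left(1-\frac{\lambda^2}{\epsilon_\mu^2}\right)^{-1}.\tag{13}
$$

The product runs over the modes of $[1,r]$, and $U_-,\Pi_-$ are the mirror images. For $\lambda=0$ we may take $r'=\infty$. For $0<\lambda\le\frac12$ we also show that

$$
\ln\Pi_\pm\le2\lambda r+M_r\frac{\ln(1/\eta)}{\ln(1/\lambda)},\qquad M_r=\sum_{|i|\le r}\ln\frac{1+h_i^2+J_i^2}{h_i^2}.\tag{14}
$$

*Locality.* Let $S^{(k)}$ be the zero temperature limit of the correlation function on $[-k,k]$ when the end spins are frozen by setting $h_{\pm k}=0$. Appendix B shows that for $r\ge k$,

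$$
0\le S^{(k)}(s)-S_r(s)\le2\sqrt{h_0s(f_++f_-)},\tag{15}
$$

where $f_+=G_{00}/G_{0k}$ and $f_-=G_{00}/G_{-k,0}$.

The function $S^{(k)}(s)$ decreases in both $k$ and $s$. We may therefore define the spontaneous magnetization $m\ge0$ of site 0 by

$$
m^2=\lim_{k,s\to\infty}S^{(k)}(s).\tag{16}
$$

Taking $r=k$ and $h_k\to0$ in the second inequality of Eq. (11) gives

$$
m^{-2}\le1+\sum_{j\ge0}\prod_{i=0}^{j}(h_i/J_i)^2 .\tag{17}
$$

The right side is Peschel's expression for a surface spin [17]. It shows that $m>0$ almost surely in the tilted chain.

## IV. DESCRIPTION OF THE RARE REGIONS

We now locate the excitations with energy of order $1/t$, for $t\to\infty$. Put $L=\ln t$ and

$$
w=L^{5/6},\quad k=\lceil L^{11/12}\rceil,\quad\ell=\lfloor L/\tilde\gamma\rfloor,\quad n=\lceil L^{4/3}\rceil ,\tag{18}
$$

so that $w\ll k\ll\ell\ll n$.

### A. Shape

Let $P_{ab}$ be the distribution in which the couplings inside $[a,b]$ are tilted and the others are not. By Eq. (3), its density relative to the original distribution is $G_{ab}^\kappa/[h^{-\kappa}]_{\rm av}$. Under $P_{ab}$ the mean of $\ln G_{ij}$ is, up to a bounded error,

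$$
g_{ab}(i,j)=\tilde\gamma\,\big|[i,j]\cap[a,b]\big|-\gamma\,\big|[i,j]\setminus[a,b]\big| ,\tag{19}
$$

where $|\cdot|$ denotes length. With $c_0=4+3\gamma/\tilde\gamma$, call the site $a$ a *candidate* if

$$
|\ln G_{ij}-g_{a,a+\ell}(i,j)|\le c_0w\quad\text{for all }a-10n\le i\le j\le a+10n .\tag{20}
$$

If $a$ and $a'$ are candidates with $|a-a'|\le5n$, then comparing their two estimates of $G_{a',a'+\ell}$ gives $|a-a'|=O(w)$. Candidates thus form groups of diameter $O(w)$, separated by more than $5n$. If $a$ is the leftmost site of a group, we call $[a,a+\ell]$ a *rare region*. This event depends only on the couplings within $15n$ of $a$.

The *core* of the region is the block of $G$ with $|i-a|\le k$ and $|j-a-\ell|\le k$. By Eq. (9) it has rank one. We denote its norm by $Z_a$ and set $\varepsilon_a=2/Z_a$. Different cores share no row or column.

Almost all large elements of $G$ lie in cores. To see this, fix $a\le b\le a+n$. Let ${\cal B}$ be the event that $|\ln G_{ij}-g_{ab}(i,j)|>w$ for some $i,j$ in the range of Eq. (20). Each $\ln G_{ij}$ is a sum of $O(n)$ independent terms with exponential moments, so Bernstein's inequality gives $P_{ab}({\cal B})=O(n^2e^{-cw^2/n})$. Changing measure,

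$$
{\rm Prob}(G_{ab}\ge t/L^4,\ {\cal B})\le[h^{-\kappa}]_{\rm av}(L^4/t)^\kappa P_{ab}({\cal B})\le t^{-\kappa}e^{-cL^{1/3}}.
$$

Markov's inequality gives the same bound for ${\rm Prob}(G_{ab}>te^w)$. Outside these two events, $G_{ab}\ge t/L^4$ implies $|b-a-\ell|\le3w/\tilde\gamma$. Then $a$ is a candidate and $(a,b)$ lies in a core.

Elements far from the diagonal are small. For $\alpha=\min(1,\kappa/2)$ we have $[G_{ij}^\alpha]_{\rm av}=O(e^{-c(j-i)})$. Hence the elements of a given row or column with $j-i>n$ sum to at most 1, except with probability $O(e^{-cn})$.

Call a site *bad* if, in its row or its column, the elements outside the cores sum to more than $t/L^2$. Since $(n+1)t/L^4+1\le t/L^2$, we have shown that

$$
{\rm Prob}(\text{a given site is bad})\le t^{-\kappa}e^{-cL^{1/3}}.\tag{21}
$$

The norm of a nonnegative matrix is at most its largest row or column sum. If $I$ has no bad site, it follows that

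$$
2/\Delta_I\le\max_aZ_a+t/L^2 .\tag{22}
$$

The maximum is over cores meeting $I\times I$, and is zero if there are none. Conversely, $\Delta_I\le\varepsilon_a$ for every core contained in $I\times I$.

### B. Density

We count the rare regions by testing whether the origin lies in one. Let $Z$ be the norm of the rank-one block $i\le-k$, $j\ge k$ of $G$. Then

$$
Z=G_{-k,k}\sqrt{W_-W_+},\tag{23}
$$

where $W_\pm$ are copies of $W$, independent of each other and of the couplings in $[-k,k]$.

Let $F(x)={\rm Prob}(\sqrt{W_-W_+}\ge x)$, and fix a large $x_0$. On the event $\sqrt{W_-}\le x/x_0$ we apply Eq. (7) to $W_+$. The mean of $W_-^{\kappa/2}$ restricted to this event is asymptotic to $\kappa K\ln x$, and the complement has probability $O(x^{-\kappa})$. Letting $x\to\infty$ and then $x_0\to\infty$ gives $x^\kappa F(x)\sim\kappa K^2\ln x$.

Now let $v\in[0,3]$ be any function of the couplings in $[-k,k]$, and put $x=2t/(vG_{-k,k})$. Changing to $P_{-k,k}$, we find

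$$
\begin{aligned}{\rm Prob}(2/Z\le v/t)&=[h^{-\kappa}]_{\rm av}(2t)^{-\kappa}\,[v^\kappa x^\kappa F(x)]_{\rm tilt}\\&=A\ell t^{-\kappa}\left([v^\kappa]_{\rm tilt}+o(1)\right),\end{aligned}\tag{24}
$$

where samples with $v=0$ contribute zero. The error is uniform in $v$, because $|\ln G_{-k,k}|$ has mean $O(k)=o(L)$ and $v^\kappa|\ln v|$ is bounded.

The elements of this block with $i<-n$ or $j>n$ sum to at most 1, except with probability $O(e^{-cn})$. By Eq. (21), outside an event of probability $o(t^{-\kappa})$ we therefore have

$$
\begin{aligned}Z&\le2t/L^2&&\text{if 0 is in no rare region},\\Z&\le Z_a+2t/L^2&&\text{if 0 is in the region }[a,a+\ell].\end{aligned}\tag{25}
$$

Also $Z\ge Z_a$ whenever $0\in[a+2k,a+\ell-2k]$.

Let $\nu(v)$ be the probability that a given site $a$ starts a rare region with $\varepsilon_a\le v/t$. Rare regions are disjoint and their law is translation invariant, so

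$$
(\ell-4k)\,\nu(v)\le{\rm Prob}(2/Z\le v/t)\le(\ell+1)\,\nu(v+o(1))+o(t^{-\kappa}).
$$

Comparison with Eq. (24) yields

$$
\nu(v)=t^{-\kappa}\left(Av^\kappa+o(1)\right).\tag{26}
$$

By monotonicity this is uniform for $0\le v\le3$.

Finally we use the following result of Arratia, Goldstein and Gordon [18]. Consider events with probabilities $p_a$, each independent of the family of those which are not its neighbors. The probability that none occurs differs from $\exp(-\sum p_a)$ by at most $b_1+b_2$. Here $b_1$ is the sum of $p_ap_{a'}$ over neighboring pairs, including $a=a'$, and $b_2$ is the sum of the joint probabilities of distinct neighbors.

In our case neighbors are at distance $O(n)$. Two distinct regions have cores which depend on disjoint couplings, and $Z_a$ is bounded by a translate of $Z$. By Eq. (24) the joint probabilities are thus $O(L^2t^{-2\kappa})$. For any $R$ sites and any numbers $v_a\in[0,3]$ we conclude that

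$$
{\rm Prob}(\text{some }a\text{ starts a region with }\varepsilon_a\le v_a/t)=1-e^{-\sum_a\nu(v_a)}+o(Rt^{-\kappa}).\tag{27}
$$

## V. RESULTS

### A. Density of states and specific heat

Let $N(\epsilon)$ be the number of modes per site with energy at most $\epsilon$, and take $t=1/\epsilon$. On a long interval, $G_I$ is the sum of three matrices: the cores, a matrix of norm at most $t/L^2$, and a matrix whose rank is at most twice the number of bad sites. At most two cores are cut by the ends. The min–max principle, the ergodic theorem, and Eqs. (21) and (26) give

$$
N(\epsilon)\sim A\epsilon^\kappa\qquad(\epsilon\to0).\tag{28}
$$

The specific heat is the integral of $(\epsilon/2T)^2\,{\rm sech}^2(\epsilon/2T)$ against $dN(\epsilon)$. Integration by parts and dominated convergence give, for $T\to0$,

$$
C_{\rm av}\sim A\,\kappa\,\Gamma(2+\kappa)(1-2^{-\kappa})\zeta(1+\kappa)\,T^\kappa .\tag{29}
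$$

### B. The distribution of $S(\tau)$

Our main result is the following.

**Theorem.** *Under the assumptions of Sec. II, fix $y_0>0$. As $\tau\to\infty$, uniformly in $y\ge y_0$,*

$$
{\rm Prob}\left(-\ln S(\tau)\le y\right)=1-e^{-\Phi_{\rm in}-\Phi_{\rm out}}+o\Big(\min\{1,(y/\tau)^\kappa(y+\ln\tau)\}\Big),\tag{30}
$$

*where*

$$
\Phi_{\rm in}=\frac{A\ln\tau}{\tilde\gamma\,\tau^\kappa}\left[(y+2\ln m)_+^\kappa\right]_{\rm tilt},\qquad\Phi_{\rm out}=\frac{A\,y^{1+\kappa}}{(1+\kappa)\gamma\,\tau^\kappa}.\tag{31}
$$

The two terms come from sites inside and outside rare regions, and they are comparable when $y$ is of order $\ln\tau$. The *relative* error in Eq. (30) tends to zero uniformly, provided that $m>e^{-y_0/2}$ has positive probability in the tilted chain. By Eq. (17), this holds for every $y_0$ for the rectangular distributions.

To prove the theorem, put $Y=-\ln S(\tau)$ and $y_*=\tau^{\kappa/(1+\kappa)}$. It suffices to treat $y\le x_0y_*$ for each fixed $x_0$. For larger $y$, monotonicity then puts the probability and its approximation both arbitrarily close to one.

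Apply Sec. IV with $t=\tau/y$. Then $y=O(t^\kappa)$, and $L$ is of order $\ln\tau$. Put $p=t^{-\kappa}(y+L)$, which is bounded, and call an event *negligible* if its probability is $o(p)$. Call a rare region *slow* if $\varepsilon_a\le3/t$. By Eqs. (21) and (26), we may discard the following negligible events:

- there is a bad site within $2n+3y/\gamma$ of the origin;
- Eq. (25) fails;
- a slow region has an end within $3k$ of the origin.

Let $d_a$ be the distance from the origin to a region. Let ${\cal E}(u)$ be the event that some slow region with $d_a>3k$ satisfies

$$
\tau\varepsilon_a+2\gamma d_a\le u .
$$

We use Eqs. (26) and (27) with $v_a=\min\{3,(u-2\gamma d_a)_+/y\}$ and sum over both sides of the origin. For $0\le\theta\le2$ this gives

$$
{\rm Prob}\ {\cal E}(\theta y+O(k))=1-\exp(-\theta^{1+\kappa}\Phi_{\rm out})+o(p).\tag{32}
$$

Here a shift of the distances by $O(k)$ changes the sum by only $O(kt^{-\kappa})=o(p)$.

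**Case 1: $y\ge L^{5/4}$.** Now $\Phi_{\rm in}=o(p)$, and the presence of a slow region with $d_a\le3k$ is negligible. Fix a small $\eta$ and let $R=\lceil2y/\gamma\rceil$. By Bernstein's inequality, outside a negligible event of probability $e^{-c(\eta)y}$, we have $M_R=O(y)$ and

$$
|\ln G_{ij}+\gamma(j-i)|\le\eta y\qquad(-R\le i\le j\le R).\tag{33}
$$

Suppose that ${\cal E}(u)$ occurs with $u\le y$, say through a region on the right. We apply Eq. (11) with $r=a+\ell+k$. The gap is at most $\varepsilon_a$, and the denominator is at most $(r+1)e^{2\gamma r+4\eta y}$. Since $\ell=o(y)$, this gives $Y\le u+5\eta y$.

For the converse, take $r_j=\lceil j\eta y/2\gamma\rceil$ for $1\le j\le j_1=\lceil2/\eta\rceil$, and $r_{j_1+1}=\infty$. Apply Eq. (12) to consecutive radii, with

$$
\lambda_j=\min\{(1-\eta)\Delta_{r_{j+1}},\,2/t\}\quad(j<j_1),\qquad\lambda_{j_1}=0 .
$$

Equations (14) and (33) give $U_\pm\le e^{-\gamma r+3\eta y}$, $2/\Delta_r\le(2r+1)e^{\eta y}$ and $\ln\Pi_\pm=o(y)$. Hence

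$$
S(\tau)\le e^{-\tau\Delta_{r_1}}+\sum_{j=1}^{j_1}\exp(-2\gamma r_j-\lambda_j\tau+9\eta y).\tag{34}
$$

If $Y\le y$, one of these terms is at least $e^{-y}/(j_1+1)$. It is not the last, for which $2\gamma r_j\ge2y$. Nor is it one with $\lambda_j=2/t$, for which $\lambda_j\tau=2y$. So one of the finite radii satisfies

$$
2\gamma r+\tau\Delta_r\le(1+O(\eta))y .
$$

By Eq. (22) there is then a region with $d_a\le r$ and $\varepsilon_a\le(1+o(1))\Delta_r$.

Up to negligible events, therefore, $\{Y\le y\}$ lies between ${\cal E}((1-c\eta)y)$ and ${\cal E}((1+c\eta)y)$, with $c$ independent of $\eta$. Equation (30) follows from Eq. (32) on letting $\eta\to0$.

**Case 2: $y_0\le y<L^{5/4}$.** Now $L\sim\ln\tau$ and $p\to0$. Except with probability $e^{-cn}$, the estimate in Eq. (33) holds on $[-n-1,n+1]$ with $\gamma n/10$ in place of $\eta y$. Equation (12) with $\lambda=0$ then gives

$$
0\le S(\tau)-S_n(\tau)\le e^{-\gamma n}=o(e^{-y}).\tag{35}
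$$

By Eq. (10), $Y\le y$ forces $\Delta_n\le(1+o(1))/t$. By Eq. (22), there is then a slow region whose core meets $[-n,n]^2$, with $\varepsilon_a\le(1+o(1))\Delta_n$. There is at most one such region, and its profile, Eq. (20), covers all of $[-n,n]$. The origin is either outside or inside it, and these possibilities are mutually exclusive.

*Origin outside the region.* Take $r=d_a<n$. Equation (20) gives $\Delta_r\ge e^{-O(w)}$ and $U_\pm\le e^{-\gamma r+O(w)}$. If $Y\le y$, we may use Eq. (12) with $r'=n$, $\lambda=\Delta_n$ and $\eta=\frac12$. Since $\Pi_\pm\le(1-\lambda^2/\Delta_r^2)^{-r}\to1$, we obtain

$$
S(\tau)\le\exp\left(-2\gamma d_a-\tau\Delta_n+O(w)\right)+o(e^{-y}).
$$

Hence ${\cal E}((1+o(1))y+O(w))$ occurs.

Conversely, suppose that ${\cal E}(y-k)$ occurs, say through a region on the right. For $r=a+\ell+k$, Eq. (20) bounds the denominator of Eq. (11) by $e^{2\gamma d_a+O(w)}$, so $Y\le y$. By Eq. (32), the outside configurations contribute $\Phi_{\rm out}+o(p)$.

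*Origin inside the region.* We first show that the chain $[-n,n]$ has only one low mode. Delete column $a$ and row $a+\ell$ from $D$. What remains consists of three square bidiagonal blocks. The inverses of the outer two are restrictions of $G$ to the two sides of the region. The nonzero elements of the inverse of the middle one have moduli $G_{ii}G_{jj}/G_{ij}$, with $a\le i<j\le a+\ell$.

By Eq. (20), all these elements are at most $e^{O(w)}$. Thus $\|D\phi\|\ge e^{-O(w)}\|\phi\|$ whenever $\phi_a=0$, and the min–max principle gives $\epsilon_2\ge e^{-O(w)}$. If $B$ denotes the spectral weight of the lowest mode, then

$$
0\le S_n(s)-Be^{-\Delta_ns}\le e^{-\epsilon_2s}.\tag{36}
$$

To find $B$, choose $s_0=\exp(L^{7/8})$, so that $\Delta_ns_0\to0$ and $\epsilon_2s_0\to\infty$. Equation (20) gives $h_0f_\pm=e^{-\tilde\gamma k+O(w)}$, so the right side of Eq. (15) tends to zero at $s=s_0$. Therefore

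$$
B=Q+o(1),\qquad Q\equiv S^{(k)}(s_0).
$$

The quantity $Q$ depends only on the couplings in $[-k,k]$.

Equations (22) and (25), with their converses, give $\Delta_n=(1+o(1))\,2/Z$. Combining this with Eqs. (35) and (36),

$$
S(\tau)=(Q+o(1))\exp\left[-(1+o(1))\frac{2\tau}{Z}\right]+o(e^{-y}).\tag{37}
$$

All the errors here have deterministic bounds. So, for some deterministic $\delta\to0$, the condition $Y\le y$ lies between the two conditions $2/Z\le v_\pm/t$, where

$$
v_\pm=(1\pm\delta)\left(1+\frac{\ln(Q\pm\delta)\pm\delta}{y}\right)_+ ,
$$

and $v_-=0$ if $Q\le\delta$.

By Eq. (25), either condition itself puts the origin inside a slow region. We can therefore use Eq. (24) with no further restriction. In the tilted chain $Q\to m^2>0$ almost surely, by Eq. (16). Bounded convergence shows that the inside configurations contribute

$$
A\ell t^{-\kappa}\left[\left(1+\frac{2\ln m}{y}\right)_+^\kappa\right]_{\rm tilt}+o(p)=\Phi_{\rm in}+o(p).
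$$

Adding the two contributions, and recalling that $p\to0$, completes the proof. ∎

### C. Typical behavior

Setting $y=xy_*$ in Eq. (30), and writing $c_*=(A/\gamma)^{z/(1+z)}$, we obtain

$$
\lim_{\tau\to\infty}{\rm Prob}\left(\frac{-\ln S(\tau)}{\tau^{1/(1+z)}}>x\right)=\exp\left[-\frac z{1+z}(c_*x)^{(1+z)/z}\right].\tag{38}
$$

This proves the scaling form of Ref. [4], with $\mu=1+z$, and determines its scale factor.

The mean converges as well. Take $t=\tau/y_*$ and divide the positive half-line into blocks of $R=\lceil y_*\rceil$ sites. The gaps of the isolated blocks are independent, and by Eq. (27) each is at most $1/t$ with probability bounded away from zero. If one of the first $j$ blocks has such a gap, Eq. (11) gives

$$
Y\le y_*+\ln(jR+1)+2\sum_{0\le i<jR}|\ln(J_i/h_i)| .
$$

Hence ${\rm Prob}(Y>c'jy_*)\le2e^{-cj}$, so $Y/y_*$ is uniformly integrable. The typical value therefore obeys

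$$
\ln S_{\rm typ}\equiv[\ln S(\tau)]_{\rm av}\sim-\Gamma\!\left(\frac{2+\kappa}{1+\kappa}\right)\left(\frac{(1+\kappa)\gamma}{A}\right)^{1/(1+\kappa)}\tau^{1/(1+z)}.\tag{39}
$$

For one family of distributions the constant is elementary. Let $J^2$ and $h^2$ have gamma distributions of unit scale and shapes $\alpha_J<\alpha_h$. Then $\kappa=2(\alpha_h-\alpha_J)$, and tilting exchanges the two distributions, so $\tilde\gamma=\gamma$. The variable $1/W$ has a beta distribution with parameters $(\kappa/2,\alpha_J)$ [19]. Reading off $K$ from its density gives

$$
\frac A\gamma=\frac{\kappa\,\Gamma(\alpha_h)}{2^\kappa\,\Gamma(\alpha_J)\,\Gamma(1+\kappa/2)^2}.\tag{40}
$$

### D. Average behavior

For $q>0$ we have $[S^q]_{\rm av}=\int_0^\infty qe^{-qy}\,{\rm Prob}(Y\le y)\,dy$. For $y\ge y_0$ we insert Eq. (30), whose error integrates to $o(\tau^{-\kappa}\ln\tau)$. The range $y<y_0$ contributes at most $qy_0\,{\rm Prob}(Y\le y_0)$. Letting $\tau\to\infty$ and then $y_0\to0$, we find

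$$
[S(\tau)^q]_{\rm av}\sim\frac{A\,\Gamma(1+\kappa)}{\tilde\gamma\,q^\kappa}\,[m^{2q}]_{\rm tilt}\,\frac{\ln\tau}{\tau^{1/z}} .\tag{41}
$$

The logarithm predicted in Ref. [8] is thus present throughout the phase, and in every moment.

The whole of Eq. (41) comes from $\Phi_{\rm in}$. The term $\Phi_{\rm out}$, which gives the scaling function, contributes only $O(\tau^{-1/z})$. Young [4] argued that the scaling and non-scaling parts contribute to the average at the same order. In fact the non-scaling part dominates by a factor of order $\ln\tau$.

## VI. CONCLUSIONS

We have obtained the long-time distribution of the bulk autocorrelation directly from the lattice Hamiltonian. Outside the rare regions, the variable range hopping picture is asymptotically exact. Inside them, a spin sees the tilted ferromagnetic chain, and the weight of its slow mode is the square of its magnetization in that chain.

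The same constant $A$ appears in Eqs. (29), (38) and (41). In particular, the low temperature specific heat and $\gamma$ fix the distribution at typical sites with no fitting parameter.

The specific heat has no logarithm, whereas the leading term of the average correlation function has logarithmic slope $-1/z+1/\ln\tau$. Exponents fitted to the two quantities over a finite range should therefore differ, as was seen in Ref. [4] and discussed in Ref. [8]. We have not bounded the rate of convergence, so we make no quantitative claim about those data.

Our results for $S(\tau)$ concern zero temperature and the paramagnetic phase. They exclude lattice distributions of $\ln(J/h)$, for which Eq. (7) can acquire a periodic modulation. It would be interesting to extend them to the ordered phase, where slow relaxation requires a pair of rare regions.

## APPENDIX A: THE UPPER BOUND

Consider a finite classical ferromagnet with couplings ${\cal K}_{uv}$, and the subsystem induced on a set of sites $\Lambda$. We use the Simon–Lieb inequality [20] in the form

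$$
\langle\sigma_a\sigma_b\rangle\le\langle\sigma_a\sigma_b\rangle_\Lambda+\sum_{u\in\Lambda,\,v\notin\Lambda}\langle\sigma_a\sigma_u\rangle_\Lambda\,{\cal K}_{uv}\,\langle\sigma_v\sigma_b\rangle .\tag{A1}
$$

Here $a\in\Lambda$, and the first term on the right is absent if $b\notin\Lambda$.

We recall how this form follows from the switching lemma [21]. The difference of the first two correlations is the normalized weight of pairs of currents which do not connect $a$ to $b$ within $\Lambda$. One current lives on $\Lambda$ and has no sources. The other lives on the full system and has sources $a,b$, so it must use an outgoing bond $uv$ with $u$ connected to $a$ within $\Lambda$. Removing one unit of current from this bond extracts a factor of at most ${\cal K}_{uv}$. Switching the sources $a,u$ to the first current then gives Eq. (A1).

In the Trotter limit the sum becomes an integral over time, with weight $J$ for each boundary bond. Finite chains have a gap, so the zero temperature limit may be taken under the integral.

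Take $\Lambda=[-r,r]$ inside $[-r',r']$. Apply Eq. (A1) first from the point at time 0, and then from the point at time $\tau$. The remaining correlation, between exterior points at times $s$ and $s'$, is at most $e^{-\Delta_{r'}|s'-s|}\le e^{-\lambda(s'-s)}$. Write $\hat f=\int_{-\infty}^\infty e^{\lambda s}f(s)\,ds$ for a time-ordered correlation $f$. We obtain

$$
S_{r'}(\tau)-S_r(\tau)\le\left(J_r\hat C_++J_{-r-1}\hat C_-\right)^2e^{-\lambda\tau},\tag{A2}
$$

where $C_\pm$ is the correlation between sites 0 and $\pm r$ in $[-r,r]$.

Next apply Eq. (A1) from site $r$, with the subsystem $[1,r]$. This gives $\hat C_+\le J_0\hat C_{\rm end}\hat S_r$, where $C_{\rm end}$ is the end-to-end correlation of $[1,r]$. By Eq. (10), $\hat S_r\le2/(\eta\Delta_r)$.

Both end spins act linearly in the fermions on the ground state [15], so $C_{\rm end}(s)=\sum_\mu\phi_{\mu1}\psi_{\mu r}e^{-\epsilon_\mu|s|}$. Hence

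$$
\hat C_{\rm end}=\left[(D^TD-\lambda^2/4)^{-1}D^T\right]_{1r}=\frac{h_r\prod_{i<r}h_iJ_i}{\det(D^TD-\lambda^2/4)}=G_{1r}\Pi_+ .\tag{A3}
$$

We used Cramer's rule for the tridiagonal matrix $D^TD$, and $\det D=\prod h_i$. Since $J_0G_{1r}J_r=U_+$, this proves Eq. (12).

To prove Eq. (14), apply Hadamard's inequality to $1+DD^T$:

$$
\sum_\mu\ln(1+4/\epsilon_\mu^2)=\ln\frac{\det(1+DD^T)}{\prod h_i^2}\le M_r .
$$

At most $M_r/\ln(1/\lambda)$ modes can therefore have $\epsilon_\mu^2\le\lambda$. Each contributes a factor of at most $1/\eta$ to $\Pi_\pm$, because $\epsilon_\mu\ge\Delta_r$. Every other mode contributes at most $(1-\lambda)^{-1}\le e^{2\lambda}$.

## APPENDIX B: THE LOCALITY BOUND

Setting $h_{\pm k}=0$ increases correlations and makes $\sigma^z_{\pm k}$ conserved. By spin-flip symmetry, the exterior pieces then drop out. Thus $S_k\le S_r\le S^{(k)}$, and it remains to compare $S_k$ with $S^{(k)}$.

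Lebowitz's inequality [22] concerns two ferromagnets with couplings ${\cal K}\ge{\cal K}'\ge0$. For any products of spins $X$ and $V$, it states that

$$
\big|\langle XV\rangle\langle V\rangle'-\langle V\rangle\langle XV\rangle'\big|\le\langle X\rangle-\langle X\rangle' .\tag{B1}
$$

Take $V=\sigma_0^z(0)\sigma_0^z(s)$ and $X=\sigma_0^z(s)\sigma_0^z(s+ds)$, and let $ds\to0$ after the Trotter and zero temperature limits. The initial slope of either autocorrelation is $-2h_0\langle\sigma_0^x\rangle$, so

$$
\big|\dot S^{(k)}S_k-S^{(k)}\dot S_k\big|\le\Omega\equiv2h_0\left(\langle\sigma_0^x\rangle_{\rm free}-\langle\sigma_0^x\rangle_{\rm frozen}\right).
$$

Divide by $(S^{(k)})^2$ and integrate, using the fact that $S^{(k)}$ decreases. This gives $S^{(k)}(S^{(k)}-S_k)\le\Omega s$, and hence

$$
S^{(k)}(s)-S_k(s)\le\sqrt{\Omega s}.\tag{B2}
$$

We estimate $\Omega$ from the ground state energy,

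$$
-\frac12\sum_\mu\epsilon_\mu=-\frac1\pi\int_0^\infty\ln\det(1+D^TD/\omega^2)\,d\omega .
$$

The quantity $\det(\omega^2+D^TD)$ is the determinant of a tridiagonal matrix with diagonal $\omega$ and antisymmetric off-diagonal elements $\ldots,J_{-1},h_0,J_0,\ldots$. Expanding it about $h_0$ shows that $h_0$ enters only through a factor $1+h_0^2g_+g_-$. Here

$$
g_+=\frac1{\omega+}\ \frac{J_0^2}{\omega+}\ \frac{h_1^2}{\omega+}\cdots\frac{J_{k-1}^2}{\omega+}\ \frac{h_k^2}{\omega}
$$

is a continued fraction, and $g_-$ is its mirror image. Differentiating with respect to $h_0$,

$$
h_0\langle\sigma_0^x\rangle=\frac2\pi\int_0^\infty\frac{h_0^2g_+g_-}{1+h_0^2g_+g_-}\,d\omega .\tag{B3}
$$

Setting $h_k=0$ replaces $g_+$ by its preceding convergent. The two differ by

$$
\frac{(J_0\cdots J_{k-1})^2(h_1\cdots h_k)^2}{q_{2k}\,q_{2k+1}},
$$

where $q_j$ is the denominator of the $j$th convergent. The three-term recurrence gives $q_{2k}\ge(J_0\cdots J_{k-1})^2$ and $q_{2k+1}\ge\omega q_{2k}$. So $g_+$ changes by at most $f_+^2/\omega$, and likewise $g_-$ by at most $f_-^2/\omega$.

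Since $g_\pm\le1/\omega$, the integrand of Eq. (B3) changes by at most $\min\{1,h_0^2(f_+^2+f_-^2)/\omega^2\}$. Integration gives $\Omega\le(8/\pi)h_0(f_++f_-)$. With Eq. (B2), this proves Eq. (15).
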